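\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calG}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vv}[1]{{\boldsymbol #1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[A short route to fractional Brownian sheets]{A short route from random partitions\\ to fractional Brownian sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the functional central limit theorems of Durieu and Wang, in which random fields built on products of random partitions scale to fractional Brownian sheets. One conditioning argument covers all their models, under the original assumptions and in any dimension. For the Hammond--Sheffield partition, the main estimate is an elementary third-moment inequality that holds for every jump distribution.
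\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short and self-contained proof of the three limit theorems of Durieu and Wang \cite[Theorems 2.2, 3.3 and 4.1]{DW19}. Their random fields are built from two one-dimensional models. In the randomized Karlin model \cite{Karlin,DW16}, the integers are partitioned by an infinite urn scheme, and $\pm1$ spins alternate along each component. In the Hammond--Sheffield model \cite{HS}, the components are the trees of a random forest, and the spin is constant on each tree. The partial sums scale to fractional Brownian motion, with Hurst index below $1/2$ in the first case and above $1/2$ in the second.

Durieu and Wang take the product of two independent partitions of these types. They show that the partial sums then scale to a fractional Brownian sheet, the continuous centered Gaussian field on $[0,1]^d$ with covariance
\[
\Cov(\B^{\vv H}_{\vv s},\B^{\vv H}_{\vv t})=\prod_{r=1}^dR_{H_r}(s_r,t_r),
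\qquad R_H(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big),
\]
here with $d=2$. For two Karlin partitions, their proof conditions on the partitions. When a Hammond--Sheffield partition is present, it is much longer. The partial sum is expanded in martingale differences, and the conditions of a martingale central limit theorem are checked by truncation, decoupling, and conditional limit theorems for generalized one-dimensional models.

The closest later work we know is by Igelbrink and Wakolbinger \cite{IW}. They treat the one-dimensional Hammond--Sheffield model without martingales, using Stein's method and the coalescence probabilities of two, three and four individuals. That proof assumes the strong renewal theorem \cite[(1.10)]{IW}, which does not follow from the hypotheses of \cite{DW19}.

\medskip

We show that conditioning on the partitions works for all three models. The argument has three parts.

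\medskip
\noindent(i) In Section~\ref{sec:product} we reduce the problem to one dimension. Given the partitions, the partial sum is a sum of independent signs whose coefficients form a tensor product. It is then enough that, in each direction, the squared coefficients have a nearly deterministic sum in which no term dominates. Tightness comes from applying Kolmogorov's criterion first to the coefficients and then to the field.

\medskip
\noindent(ii) In Section~\ref{sec:Karlin} we check the one-dimensional conditions for the Karlin model by computing a mean and a covariance.

\medskip
\noindent(iii) In Section~\ref{sec:HS} we check them for the Hammond--Sheffield model. If $w_k$ are the sizes of the components within $\{1,\dots,n\}$, then for every jump distribution
\begin{equation}\label{eq:intro}
\E\sum_kw_k^3\le\frac6n\Big(\E\sum_kw_k^2\Big)^2 .
\end{equation}
So the largest component is negligible, and once it is removed the sum of squares concentrates by a second-moment bound. The combined model, in Section~\ref{sec:combined}, needs no further estimate.

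\medskip

Several ingredients come from earlier work. Conditioning on the partitions and factorizing the covariance are the method of \cite[Section 2]{DW19}. The urn estimates go back to Karlin \cite{Karlin}; see also \cite{GHP}. The Fourier computation of the Hammond--Sheffield variance follows \cite{HS}. Inequality \eqref{eq:four} below is a summed form of \cite[Lemma 2.6]{IW}, and the use of triple coalescence to exclude large components is also in \cite{IW}. Our proof of \eqref{eq:intro} is a directed version of the tree-graph bounds of Aizenman and Newman \cite{AN}. We prove all of these facts here. What we add is the reduction in (i), inequality \eqref{eq:intro}, and the removal of the largest component, which avoids any estimate on the coalescence of four individuals.

We end the introduction with two remarks.

\begin{Rem}\label{rem:tools}
Besides textbook facts on weak convergence and Fourier series, we use three standard tools.

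\emph{Potter's bound} \cite[Theorem 1.5.6]{BGT}. Let $f$ be regularly varying with index $\lambda$, and locally bounded away from $0$ and $\infty$ on $[x_0,\infty)$. For each $\delta>0$ there is $C$ such that $f(y)/f(x)\le C\max\{(y/x)^{\lambda-\delta},(y/x)^{\lambda+\delta}\}$ for all $x,y\ge x_0$.

\emph{Khintchine's inequality}. For independent uniform signs $\epsilon_k$ and $a\ge1$, we have $(\E|\sum_kc_k\epsilon_k|^a)^{1/a}\le C_a(\sum_kc_k^2)^{1/2}$.

\emph{Kolmogorov's criterion} \cite[Theorem I.2.1 and its proof]{RY}. Let $F$ be a continuous process on $[0,1]^d$ with values in a separable Banach space, and write $[F]_\gamma=\sup_{\vv s\ne\vv t}\|F(\vv t)-F(\vv s)\|/|\vv t-\vv s|^\gamma$, where $|\cdot|$ is the maximum norm. Let $a\ge1$ and $0<\gamma<h-d/a$. If $(\E\|F(\vv t)-F(\vv s)\|^a)^{1/a}\le K|\vv t-\vv s|^h$ for all $\vv s,\vv t$, then $\E[F]_\gamma\le CK$, where $C$ depends only on $d,a,h,\gamma$.
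\end{Rem}

\begin{Rem}\label{rem:constant}
One constant in the statements of \cite{DW19} needs a correction. The Hammond--Sheffield variance involves
\begin{equation}\label{eq:Calpha}
C_\alpha=\frac1{\Gamma(1-\alpha)^2\,\Gamma(2+2\alpha)\cos(\pi\alpha)}.
\end{equation}
The constant printed in the arXiv version of \cite{DW19}, quoted there from \cite{HS}, amounts to writing $\Gamma(1-2\alpha)^2$ in place of $\Gamma(1-\alpha)^2$. We derive \eqref{eq:Calpha} in Lemma~\ref{lem:variance}, and it agrees with \cite[(1.8)--(1.9)]{IW}. Apart from this correction, Theorems~\ref{thm:Karlin}, \ref{thm:HS} and~\ref{thm:combined} are the theorems of \cite{DW19}.
\end{Rem}

Throughout, $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We write $\floor{\vv n\cdot\vv t}=(\floor{n_rt_r})_{r\le d}$, and $\vv n\to\infty$ means $\min_rn_r\to\infty$. The symbol $\Rightarrow$ denotes weak convergence, and $D([0,1]^d)$ carries the Skorohod topology. Constants $C$ may change from line to line and never depend on $n$ or $\vv n$.

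\section{Products of signed partitions}\label{sec:product}

In this section we prove one limit theorem that contains all the models.

\subsection{One-dimensional model}

A \emph{signed partition} is a random sequence $\{(\kappa_i,\eta_i)\}_{i\in\N}$ in $\N\times\{-1,1\}$. Here $\kappa_i$ labels the component of $i$, and $\eta_i$ is the sign of $i$ within that component. Define $w(n)=(w_k(n))_{k\in\N}\in\ell^2$ by
\[
w_k(n)=\sum_{i=1}^n\eta_i\mathbf 1_{\{\kappa_i=k\}},\qquad n\ge0.
\]
With $\|\cdot\|$ denoting the $\ell^2$ norm, set
\[
V_n=\|w(n)\|^2,\qquad v_n=\E V_n,\qquad M_n=\max_k|w_k(n)|.
\]
We call the signed partition \emph{regular with index} $H\in(0,1)$ if the following hold.
\begin{itemize}
\item[(A)] For all $m,n$, the variable $\|w(m+n)-w(m)\|^2$ has the law of $V_n$. The sequence $(v_n)_{n\ge1}$ is positive and regularly varying with index $2H$.
\item[(B)] $V_n/v_n\to1$ and $M_n^2/v_n\to0$ in probability.
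\item[(C)] $\sup_n\E(V_n/v_n)^p<\infty$ for some $p\ge1$ with $2Hp>1$.
\end{itemize}
When $H>1/2$, condition (C) holds automatically with $p=1$.

\subsection{Product model and main result}

Take $d$ independent signed partitions, distinguished by superscripts $(r)$. Independently of them, let $\{\epsilon_{\vv k}\}_{\vv k\in\N^d}$ be independent uniform signs. The product model and its partial sums are
\begin{equation}\label{eq:model}
X_{\vv i}=\epsilon_{(\kappa^{(1)}_{i_1},\dots,\kappa^{(d)}_{i_d})}\prod_{r=1}^d\eta^{(r)}_{i_r},
\qquad
S_{\vv n}=\sum_{\vv i\in[n_1]\times\cdots\times[n_d]}X_{\vv i}.
\end{equation}

\begin{Thm}\label{thm:product}
If the $r$-th signed partition is regular with index $H_r$ for $r=1,\dots,d$, then in $D([0,1]^d)$, as $\vv n\to\infty$,
\[
\left\{\frac{S_{\floor{\vv n\cdot\vv t}}}{\prod_r(v^{(r)}_{n_r})^{1/2}}\right\}_{\vv t\in[0,1]^d}\Rightarrow\{\B^{\vv H}_{\vv t}\}_{\vv t\in[0,1]^d}.
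\]
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:product}}

In each direction, extend $w$ to $[0,\infty)$ by linear interpolation and put $W_n(t)=w(nt)/\sqrt{v_n}$. We omit the superscript when only one direction is involved. Define the continuous field
\[
Z_{\vv n}(\vv t)=\sum_{\vv k\in\N^d}\epsilon_{\vv k}\prod_{r=1}^dW^{(r)}_{n_r,k_r}(t_r),
\]
in which only finitely many terms are nonzero. Grouping the terms of \eqref{eq:model} by their labels shows that the normalized sum in the theorem is $Z_{\vv n}$ evaluated at the grid point $(\floor{n_rt_r}/n_r)_{r\le d}$. The coefficient array of $Z_{\vv n}(\vv t)$ is the tensor product $\bigotimes_rW^{(r)}_{n_r}(t_r)$. Inner products, $\ell^2$ norms and maximum norms of such arrays are the products of those of the factors. Let $\calG$ be the $\sigma$-field generated by the $d$ signed partitions.

\begin{proof}[Proof of convergence of finite-dimensional distributions]
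Fix a direction and $0\le s<t\le1$, and let $m=\floor{nt}-\floor{ns}$. By (A), $\|W_n(t)-W_n(s)\|$ is within $2/\sqrt{v_n}$ of a variable distributed as $\sqrt{V_m/v_n}$. By (A) and (B), it therefore tends to $(t-s)^H$ in probability. Also $\|W_n(t)\|_\infty\le(M_{\floor{nt}}+1)/\sqrt{v_n}$. Since $W_n(0)=0$, polarization gives, for all $s,t\in[0,1]$,
\begin{equation}\label{eq:inner}
\langle W_n(s),W_n(t)\rangle\to R_H(s,t)
\quad\text{and}\quad\|W_n(t)\|_\infty\to0\quad\text{in probability.}
\end{equation}

A finite linear combination $\sum_j\lambda_jZ_{\vv n}(\vv t^j)$ has the form $\sum_{\vv k}c_{\vv k}\epsilon_{\vv k}$, with $\calG$-measurable coefficients. Let $\sigma^2=\Var(\sum_j\lambda_j\B^{\vv H}_{\vv t^j})$. By \eqref{eq:inner}, in probability as $\vv n\to\infty$,
\begin{align*}
\sum_{\vv k}c_{\vv k}^2&=\sum_{j,j'}\lambda_j\lambda_{j'}\prod_r\big\langle W^{(r)}_{n_r}(t^j_r),W^{(r)}_{n_r}(t^{j'}_r)\big\rangle\to\sigma^2,\\
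\max_{\vv k}|c_{\vv k}|&\le\sum_j|\lambda_j|\prod_r\big\|W^{(r)}_{n_r}(t^j_r)\big\|_\infty\to0.
\end{align*}
As $\log\cos x=-x^2/2+O(x^4)$ near $0$, it follows that
\[
\E\Big(e^{\mathrm i\sum_{\vv k}c_{\vv k}\epsilon_{\vv k}}\Bigm|\calG\Big)=\prod_{\vv k}\cos c_{\vv k}\to e^{-\sigma^2/2}\quad\text{in probability.}
\]
By bounded convergence, the finite-dimensional distributions of $Z_{\vv n}$ converge to those of $\B^{\vv H}$.
\end{proof}

\begin{proof}[Proof of tightness]
Fix a direction, take $p$ from (C), and choose $h\in(1/(2p),H)$. If $s,t$ are multiples of $1/n$ with $|t-s|=m/n$, then (A), (C) and Potter's bound give
\[
\big(\E\|W_n(t)-W_n(s)\|^{2p}\big)^{1/(2p)}\le C(v_m/v_n)^{1/2}\le C|t-s|^h.
\]
If $s,t$ lie in one cell of the grid, linearity bounds the left-hand side by $n|t-s|\cdot Cn^{-h}\le C|t-s|^h$. Any interval splits into at most three intervals of these two kinds, so the bound $C|t-s|^h$ holds for all $s,t$. Kolmogorov's criterion in $\ell^2$ now gives $\sup_n\E[W_n]_\gamma<\infty$ for all small $\gamma>0$.

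Choose one $\gamma$ that works in all directions, and put $\Xi_{\vv n}=\prod_r[W^{(r)}_{n_r}]_\gamma$. By independence, $\sup_{\vv n}\E\,\Xi_{\vv n}<\infty$. Since $W_n(0)=0$, we have $\sup_t\|W_n(t)\|\le[W_n]_\gamma$. Changing one coordinate at a time, we obtain
\[
\Big\|\bigotimes_rW^{(r)}_{n_r}(t_r)-\bigotimes_rW^{(r)}_{n_r}(s_r)\Big\|\le d\,\Xi_{\vv n}|\vv t-\vv s|^\gamma.
\]
Fix $a>2d/\gamma$. By Khintchine's inequality,
\[
\E\big(|Z_{\vv n}(\vv t)-Z_{\vv n}(\vv s)|^a\bigm|\calG\big)^{1/a}\le C\,\Xi_{\vv n}|\vv t-\vv s|^\gamma.
\]
Kolmogorov's criterion, applied with the partitions held fixed, yields $\E([Z_{\vv n}]_{\gamma/2}\mid\calG)\le C\,\Xi_{\vv n}$. Hence $\sup_{\vv n}\E[Z_{\vv n}]_{\gamma/2}<\infty$. As $Z_{\vv n}(\vv 0)=0$, the Arzel\`a--Ascoli theorem shows that the fields $Z_{\vv n}$ are tight in $C([0,1]^d)$.
\end{proof}

Thus $Z_{\vv n}\Rightarrow\B^{\vv H}$ in $C([0,1]^d)$. The uniform distance between $Z_{\vv n}$ and the field in the theorem is at most $[Z_{\vv n}]_{\gamma/2}(\min_rn_r)^{-\gamma/2}$, which tends to $0$ in probability. This proves Theorem~\ref{thm:product}.\qed

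\section{Randomized Karlin model}\label{sec:Karlin}

\subsection{One-dimensional model}

Let $\{Y_i\}_{i\in\N}$ be i.i.d.\ with $\PP(Y_i=\ell)=p_\ell$, where $p_1\ge p_2\ge\cdots$. Assume that, for some $\alpha\in(0,1)$ and some slowly varying $L$,
\begin{equation}\label{eq:RVK}
\nu(x):=\#\{\ell:p_\ell\ge1/x\}\sim x^\alpha L(x)\quad\text{as }x\to\infty.
\end{equation}
Let $N_{n,\ell}=\#\{i\le n:Y_i=\ell\}$. The \emph{Karlin signed partition} has $\kappa_i=Y_i$ and $\eta_i=(-1)^{N_{i,Y_i}+1}$, so that the signs alternate along each component.

\begin{Prop}\label{prop:Karlin}
Under \eqref{eq:RVK}, the Karlin signed partition is regular with index $\alpha/2$, and $v_n\sim\Gamma(1-\alpha)2^{\alpha-1}n^\alpha L(n)$.
\end{Prop}

\subsection{Two-dimensional model and main result}

The two-dimensional randomized Karlin model of \cite{DW19} is the field \eqref{eq:model} built from two independent Karlin signed partitions.

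\begin{Thm}\label{thm:Karlin}
Suppose that \eqref{eq:RVK} holds in direction $r$ with $\alpha_r\in(0,1)$ and $L_r$, for $r=1,2$. Then in $D([0,1]^2)$, as $\vv n\to\infty$,
\[
\left\{\frac{S_{\floor{\vv n\cdot\vv t}}}{\prod_rn_r^{\alpha_r/2}L_r(n_r)^{1/2}}\right\}_{\vv t}\Rightarrow\sigma\{\B^{\vv\alpha/2}_{\vv t}\}_{\vv t},
\qquad\sigma^2=\prod_{r=1}^2\Gamma(1-\alpha_r)2^{\alpha_r-1}.
\]
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:Karlin}}

By Theorem~\ref{thm:product}, only the proposition needs a proof.

\begin{proof}[Proof of Proposition~\ref{prop:Karlin}]
(A) Because the signs alternate, $|w_\ell(m+n)-w_\ell(m)|$ is the indicator that $\ell$ occurs an odd number of times among $Y_{m+1},\dots,Y_{m+n}$. This gives the equality in law. It also shows that $M_n\le1$ and $V_n=\sum_\ell I_\ell$, where $I_\ell=\frac12(1-(-1)^{N_{n,\ell}})$. Hence $v_n=\frac12\sum_\ell(1-(1-2p_\ell)^n)>0$, and
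\[
v_n=\int_0^1n(1-2x)^{n-1}\nu(1/x)\,dx
=\int_0^{n/2}\Big(1-\frac{2u}n\Big)^{n-1}\nu(n/u)\,du+O(1).
\]
Fix $\beta\in(\alpha,1)$. Potter's bound and the monotonicity of $\nu$ give, for large $n$,
\begin{equation}\label{eq:nu}
\nu(n/u)\le C(1+u^{-\beta})\,\nu(n),\qquad u>0.
\end{equation}
Moreover $(1-2u/n)^{n-1}\le e^{-u}$ for $0\le u\le n/2$ and $n\ge2$. By dominated convergence,
\[
\frac{v_n}{\nu(n)}\to\int_0^\infty e^{-2u}u^{-\alpha}\,du=\Gamma(1-\alpha)2^{\alpha-1}.
\]

(B) For distinct $\ell,\ell'\ge4$ we have $p_\ell,p_{\ell'}\le1/4$, so
\[
4\Cov(I_\ell,I_{\ell'})=(1-2p_\ell-2p_{\ell'})^n-(1-2p_\ell)^n(1-2p_{\ell'})^n\le0.
\]
Thus $\Var(\sum_{\ell\ge4}I_\ell)\le v_n$, and $\Var(V_n)^{1/2}\le3+\sqrt{v_n}$. Since $v_n\to\infty$ and $M_n\le1$, condition (B) follows.

(C) We have $V_n\le\nu(n)+B_n$, where $B_n=\#\{i\le n:Y_i>\nu(n)\}$ is binomial. By \eqref{eq:nu},
\[
\E B_n\le\sum_\ell\min(1,np_\ell)=\int_0^1\nu(n/u)\,du=O(\nu(n)).
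\]
The $j$-th factorial moment of $B_n$ is at most $(\E B_n)^j$. Hence $\E V_n^p=O(\nu(n)^p)=O(v_n^p)$ for every $p\in\N$.
\end{proof}

\section{Hammond--Sheffield model}\label{sec:HS}

\subsection{One-dimensional model}

Let $\{J_y\}_{y\in\Z}$ be i.i.d.\ with law $\mu$ on $\N$, and call $y-J_y$ the parent of $y$. The ancestral line $A_i$ consists of $i$ and all its ancestors. Write $i\sim j$ if $A_i\cap A_j\ne\emptyset$. The classes of this equivalence relation are the trees of a random forest on $\Z$, whose law is shift invariant. Put
\[
q_k=\PP(0\in A_k),\qquad\rho=\sum_{k\ge0}q_k^2,
\]
so that $q_0=1$ and $q_k=0$ for $k<0$. The assumption on $\mu$ is that, for some $\alpha\in(0,1/2)$ and some slowly varying $L$,
\begin{equation}\label{eq:RVHS}
\mu(\{n,n+1,\dots\})\sim n^{-\alpha}L(n)\quad\text{as }n\to\infty.
\end{equation}
We do not assume aperiodicity. The \emph{Hammond--Sheffield signed partition} has $\kappa_i=\min\{j\in\N:j\sim i\}$ and $\eta_i=1$. The nonzero $w_k(n)$ are then the sizes of the trees within $[n]$, and
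\[
V_n=\#\{(i,j)\in[n]^2:i\sim j\}.
\]

\begin{Prop}\label{prop:HS}
Under \eqref{eq:RVHS}, the Hammond--Sheffield signed partition is regular with index $\alpha+1/2$.
\end{Prop}

\subsection{Two-dimensional model and main result}

In the two-dimensional Hammond--Sheffield model of \cite{DW19}, there are two independent forests, and each product of two trees receives its own uniform sign. On $\N^2$ this is the field \eqref{eq:model} built from two independent Hammond--Sheffield signed partitions.

\begin{Thm}\label{thm:HS}
Suppose that \eqref{eq:RVHS} holds in direction $r$ with $\alpha_r\in(0,1/2)$ and $L_r$, and let $H_r=\alpha_r+1/2$, for $r=1,2$. Then in $D([0,1]^2)$, as $\vv n\to\infty$,
\[
\left\{\frac{S_{\floor{\vv n\cdot\vv t}}}{\prod_rn_r^{H_r}L_r(n_r)^{-1}}\right\}_{\vv t}\Rightarrow\sigma\{\B^{\vv H}_{\vv t}\}_{\vv t},
\qquad\sigma^2=\frac{C_{\alpha_1}C_{\alpha_2}}{\rho^{(1)}\rho^{(2)}},
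\]
with $C_\alpha$ as in \eqref{eq:Calpha}.
\end{Thm}

\subsection{Auxiliary estimates}

A \emph{fork} between $i$ and $j$ is a pair of finite decreasing sequences of integers, starting at $i$ and at $j$, which have the same last term and no other term in common. Sequences of length one are allowed. For a fork $f$, let $x(f)$ be the last term and $D(f)$ the set of all other terms. Call $f$ \emph{open} if each $y\in D(f)$ is followed in its sequence by $y-J_y$, and let $\pi(f)$ be the probability of this event.

The event depends only on $\{J_y\}_{y\in D(f)}$, so forks with disjoint sets $D(f)$ are open independently. If $i\sim j$, exactly one fork between $i$ and $j$ is open. It follows $A_i$ and $A_j$ down to $i\wedge j:=\max(A_i\cap A_j)$. If $i\not\sim j$, none is open. Writing $F_{ij}$ for the set of forks between $i$ and $j$, we thus have
\begin{equation}\label{eq:fork}
\PP(i\sim j)=\sum_{f\in F_{ij}}\pi(f).
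\end{equation}

\begin{Lem}\label{lem:moments}
For every probability measure $\mu$ on $\N$ and every $n\in\N$,
\begin{align}
\E\sum_{k\ne k'}w_k(n)^2w_{k'}(n)^2&\le v_n^2,\label{eq:four}\\
\E\sum_kw_k(n)^3&\le6v_n^2/n.\label{eq:three}
\end{align}
\end{Lem}

\begin{proof}
Suppose that $i\sim j$ and $i'\sim j'$, but $i\not\sim i'$. The two open forks lie in different trees, so they are disjoint. Summing over disjoint pairs in $F_{ij}\times F_{i'j'}$ and using \eqref{eq:fork}, we get
\[
\PP(i\sim j,\ i'\sim j',\ i\not\sim i')\le\PP(i\sim j)\,\PP(i'\sim j').
\]
The sum over $i,j,i',j'\in[n]$ is \eqref{eq:four}.

Next, $\sum_kw_k(n)^3$ counts the triples $(i,j,l)\in[n]^3$ with $i\sim j\sim l$. Let $G_{ijl}$ be the event that $i\sim j\sim l$ and that $x=i\wedge j$ is at least as large as $i\wedge l$ and $j\wedge l$. On this event, let $f$ be the open fork between $i$ and $j$, and $f'$ the open fork between $x$ and $l$. Then
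\[
D(f)\subset(A_i\cup A_j)\cap(x,\infty),\qquad D(f')\subset A_x\cup A_l.
\]
These sets are disjoint, because $A_x$ has no point above $x$, and $A_l$ meets neither $A_i$ nor $A_j$ above $x$. Summing over such pairs $f,f'$ gives
\[
\PP(G_{ijl})\le\sum_{f\in F_{ij}}\pi(f)\,\PP(x(f)\sim l).
\]
In every related triple, one of the three pairs has the largest meeting point. By symmetry and \eqref{eq:fork},
\[
\E\sum_kw_k(n)^3\le3\sum_{i,j,l\in[n]}\PP(G_{ijl})\le3v_n\sup_{x\in\Z}\sum_{l=1}^n\PP(x\sim l).
\]

It remains to bound the supremum by $2v_n/n$. For intervals $I,I'$ of $n$ integers each, the Cauchy--Schwarz inequality and shift invariance give
\[
\sum_{y\in I,\,z\in I'}\PP(y\sim z)=\E\sum_{\text{trees }T}|T\cap I|\,|T\cap I'|\le v_n.
\]
Since $[2n]$ is the union of two such intervals,
\[
n\sum_{l=1}^n\PP(x\sim l)=\sum_{m=1}^n\sum_{l=1}^n\PP(x+m\sim l+m)\le\sum_{m=1}^n\sum_{z=1}^{2n}\PP(x+m\sim z)\le2v_n.\qedhere
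\]
\end{proof}

The next lemma is the variance computation of \cite[Lemma 3.1]{HS}. We include it to settle the constant and to cover periodic $\mu$.

\begin{Lem}\label{lem:variance}
Under \eqref{eq:RVHS}, $\rho<\infty$ and $v_n\sim\rho^{-1}C_\alpha\,n^{2\alpha+1}L(n)^{-2}$.
\end{Lem}

\begin{proof}
Let $J$ have law $\mu$, and put $\phi(\theta)=\E e^{\mathrm i\theta J}$ and $g=|1-\phi|^{-2}$. We first recall the behavior of $\phi$ at the origin. For $\theta,K>0$, the identity $1-e^{\mathrm i\theta J}=-\mathrm i\int_0^{\theta J}e^{\mathrm iu}\,du$ gives
\[
\Big|1-\phi(\theta)+\mathrm i\int_0^Ke^{\mathrm iu}\,\PP(\theta J>u)\,du\Big|\le2\,\PP(\theta J>K).
\]
Divide by $\PP(\theta J>1)$, let $\theta\downarrow0$ using Potter's bound, and then let $K\to\infty$. Since $|\int_0^\infty e^{\mathrm iu}u^{-\alpha}\,du|=\Gamma(1-\alpha)$, we find
\begin{equation}\label{eq:g}
g(\theta)=g(-\theta)\sim\Gamma(1-\alpha)^{-2}\theta^{-2\alpha}L(1/\theta)^{-2}\quad\text{as }\theta\downarrow0.
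\end{equation}
Every zero of $1-\phi$ is a period of $\phi$. So the zeros are isolated, and $g$ behaves near each of them as it does near $0$. As $2\alpha<1$, $g$ is integrable on $[-\pi,\pi]$.

For $0<\lambda<1$, the Fourier coefficients of $1/(1-\lambda\phi)$ are $\sum_{m\ge0}\lambda^m\mu^{*m}(\{k\})$, and they increase to $q_k$ as $\lambda\uparrow1$. Also $|1-\lambda\phi|\ge\lambda|1-\phi|$, because $\operatorname{Re}(1-\phi)\ge0$. By dominated convergence in $L^2$, the $q_k$ are the Fourier coefficients of $1/(1-\phi)$. In particular $\rho<\infty$.

Now let $A'_j$ be the ancestral lines of an independent copy of the jumps. The lines $A_i$ and $A'_j$ trace a given fork $f\in F_{ij}$ with probability $\pi(f)$, and these events partition $\{A_i\cap A'_j\ne\emptyset\}$. On the event for $f$, which involves only jumps from sites above $x=x(f)$, we have $A_i\cap A'_j=A_x\cap A'_x$. The latter set is independent of that event and has mean size $\rho$. By \eqref{eq:fork},
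\[
\rho\,\PP(i\sim j)=\E|A_i\cap A'_j|=\sum_{y\in\Z}q_{i-y}q_{j-y}.
\]
Summing over $i,j\in[n]$ and applying Parseval's identity,
\[
\rho\,v_n=\sum_{y\in\Z}\Big(\sum_{i=1}^nq_{i-y}\Big)^2=\frac1\pi\int_0^\pi\frac{\sin^2(n\theta/2)}{\sin^2(\theta/2)}\,g(\theta)\,d\theta.
\]
Fix $\delta\in(0,\pi)$ such that $g$ is finite on $(0,\delta]$. The range $\theta>\delta$ contributes $O(1)$. With $\theta=u/n$, the remaining range contributes
\[
\frac{n\,g(1/n)}\pi\int_0^{n\delta}\frac{\sin^2(u/2)}{n^2\sin^2(u/(2n))}\,\frac{g(u/n)}{g(1/n)}\,du.
\]
By Potter's bound, the integrand is at most $C\min(1,u^{-2})(1+u^{-\beta})$ for a fixed $\beta\in(2\alpha,1)$. The integral therefore converges to
\[
\int_0^\infty\frac{2(1-\cos u)}{u^{2+2\alpha}}\,du=\frac{\pi}{\Gamma(2+2\alpha)\cos(\pi\alpha)}.
\]
Together with \eqref{eq:g}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:HS}}

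By Theorem~\ref{thm:product} and Lemma~\ref{lem:variance}, only the proposition needs a proof.

\begin{proof}[Proof of Proposition~\ref{prop:HS}]
Condition (A) follows from shift invariance, the bound $v_n\ge n$, and Lemma~\ref{lem:variance}. Condition (C) holds with $p=1$. For (B), Jensen's inequality and \eqref{eq:three} give
\[
\frac{\E M_n^2}{v_n}\le\frac{(\E M_n^3)^{2/3}}{v_n}\le\Big(\frac{36\,v_n}{n^2}\Big)^{1/3}\to0,
\]
since $2\alpha+1<2$. Now remove the largest component, and let $U_n=V_n-M_n^2$. Then
\[
U_n^2\le V_n^2-M_n^2V_n\le V_n^2-\sum_kw_k(n)^4=\sum_{k\ne k'}w_k(n)^2w_{k'}(n)^2.
\]
So $\E U_n^2\le v_n^2$ by \eqref{eq:four}, while $\E U_n=v_n-\E M_n^2$. It follows that
\[
\E(U_n-v_n)^2\le2v_n\,\E M_n^2=o(v_n^2).
\]
Hence $V_n/v_n=U_n/v_n+M_n^2/v_n\to1$ in probability.
\end{proof}

\section{Combining the two models}\label{sec:combined}

The combined model of \cite{DW19} has a Hammond--Sheffield partition in the first direction and an independent Karlin partition in the second. Within each product component, the spins are constant in the first direction and alternate in the second. On $\N^2$ this is again the field \eqref{eq:model}.

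\begin{Thm}\label{thm:combined}
Suppose that \eqref{eq:RVHS} holds in the first direction with $\alpha_1\in(0,1/2)$ and $L_1$, and that \eqref{eq:RVK} holds in the second with $\alpha_2\in(0,1)$ and $L_2$. Let $\vv H=(\alpha_1+1/2,\alpha_2/2)$. Then in $D([0,1]^2)$, as $\vv n\to\infty$,
\[
\left\{\frac{S_{\floor{\vv n\cdot\vv t}}}{n_1^{H_1}n_2^{H_2}L_1(n_1)^{-1}L_2(n_2)^{1/2}}\right\}_{\vv t}\Rightarrow\sigma\{\B^{\vv H}_{\vv t}\}_{\vv t},
\qquad\sigma^2=\frac{C_{\alpha_1}\Gamma(1-\alpha_2)2^{\alpha_2-1}}{\rho^{(1)}}.
\]
\end{Thm}

\begin{proof}
Both signed partitions are regular, by Propositions~\ref{prop:HS} and~\ref{prop:Karlin}. Apply Theorem~\ref{thm:product}, and insert the asymptotics of $v^{(1)}_{n_1}$ and $v^{(2)}_{n_2}$ from Lemma~\ref{lem:variance} and Proposition~\ref{prop:Karlin}.
\end{proof}

\begin{Rem}
The partition into singletons, with $\kappa_i=i$ and $\eta_i=1$, has $V_n=n$ and $M_n=1$. It is therefore regular with index $1/2$. Choosing one of the three types of partition in each direction, Theorem~\ref{thm:product} yields every fractional Brownian sheet with $\vv H\in(0,1)^d$, for every $d\ge1$. This proves the extension outlined in \cite[Remark 4.4]{DW19}, with no induction on the dimension.
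\end{Rem}

\end{document}
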